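\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\im}{im}

\title{A normal form for the de~Rham--Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short proof of the theorems which compare the de~Rham--Witt complex of a smooth algebra with its de~Rham complex, with the de~Rham complex of a lift, and with the saturated complex of Bhatt--Lurie--Mathew.

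We read the Cartier isomorphism as a splitting $M = FM \oplus C \oplus dC$ of the de~Rham complex of a lift, and deduce a normal form for de~Rham--Witt differentials. The argument applies directly to the classical complex, without coordinates, saturation or d\'ecalage. The same splitting computes the completed saturation of any Dieudonn\'e complex of Cartier type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Comparison Theorems}

Let $k$ be a perfect ring of characteristic $p$ and let $X$ be a smooth $k$-scheme. The de~Rham--Witt complex $W\Omega^*_X$ of Bloch \cite{Bloch} and Deligne--Illusie \cite{Illusie} is a complex of sheaves which begins with $W\mathcal{O}_X$ and computes crystalline cohomology. It is defined by generators and relations, and the main difficulty is to show that this presentation produces an object of the right size. That is the content of the next three results.

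\begin{theorem}\label{thmA}
The projection $W\Omega^*_X \to W_1\Omega^*_X = \Omega^*_{X/k}$ induces a quasi-isomorphism $W\Omega^*_X/pW\Omega^*_X \to \Omega^*_{X/k}$.
\end{theorem}

\begin{theorem}\label{thmB}
Suppose that $X$ is the special fiber of a smooth $p$-adic formal $W(k)$-scheme $\mathfrak{X}$. An endomorphism $\varphi$ of $\mathfrak{X}$ lifting the absolute Frobenius of $X$ determines a quasi-isomorphism of complexes of sheaves $\Omega^*_{\mathfrak{X}/W(k)} \to W\Omega^*_X$, natural in the pair $(\mathfrak{X},\varphi)$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $R$ be an $\F_p$-algebra which is smooth over a perfect ring, or regular and Noetherian. Then $W\Omega^*_R$ is a strict Dieudonn\'e algebra (Definition~\ref{strict}). If $B$ is another one, each ring homomorphism $R \to B^0/VB^0$ is induced by exactly one morphism $W\Omega^*_R \to B$.
\end{theorem}

These are the main theorems of Bhatt, Lurie and Mathew \cite[Theorems 1.1.1, 1.1.2 and 4.4.12]{BLM}. Indeed, they define the \emph{saturated} de~Rham--Witt complex by the universal property in Theorem~\ref{thmC}, so that theorem says that the classical and saturated complexes agree.

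Theorems~\ref{thmA} and~\ref{thmB} are due to Illusie \cite{Illusie}. His proof, like that of Langer and Zink \cite{LZ}, rests on an explicit computation for polynomial rings. In \cite{BLM} the two theorems are proved for the saturated complex, by studying the d\'ecalage functor $\eta_p$, a saturation functor and a completion functor. The passage to the classical complex there still quotes Illusie's structure theory \cite[I.2.17, I.2.18, I.3.2, I.3.21.1]{Illusie}. The extension to Cartier smooth rings by Kelly and Morrow \cite[\S 2.1]{KM} also builds on that theory. Here we prove all three theorems starting from the classical presentation, and use neither body of results.

\subsection{Overview of the Proof}

Let $R$ be smooth over $k$, and let $M$ be the completed de~Rham complex of a lift of $R$ with Frobenius. It carries a divided Frobenius $F$ and maps $\sigma\colon M \to W_r\Omega^*_R$. Lift a complement of the closed forms in $\Omega^*_R$ to a graded summand $C \subseteq M$. The Cartier isomorphism then says that
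\[ M = FM \oplus C \oplus dC. \]

\begin{theorem}[See Theorem~\ref{normal}]\label{intronormal}
Every element of $W_r\Omega^*_R$ can be written as
\[ \sigma(m) + \sum_{0<n<r} \bigl( V^n\sigma(c_n) + dV^n\sigma(e_n) \bigr), \]
where $m \in M$ is unique modulo $p^r$ and $c_n, e_n \in C$ are unique modulo $p^{r-n}$.
\end{theorem}

The terms with $n>0$ form a contractible complex, which gives Theorems~\ref{thmA} and~\ref{thmB}. Existence of the expansion can be checked modulo $p$, where the defining relations show that $V$ sends a lift of a closed form into the image of $V^2$. For uniqueness we map $W_r\Omega^*_R$ to $\HH^*(M/p^r)$, and compute this group by substituting the splitting into itself $r$ times.

This argument occupies \S\S\ref{secsplit}--\ref{secnormal}, and Theorem~\ref{thmC} is deduced in \S\ref{secsat}. In \S\ref{seccomp}, which is not needed for these theorems, we use the splitting to recover the Cartier criterion and the fixed point theorem of \cite{BLM}. We do not treat the saturated complex of a singular ring, or the $\infty$-categorical results and applications of that paper.

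\begin{remark}[Relation to earlier work]
The isomorphism $W_r\Omega^*_R \simeq \HH^*(M/p^r)$ is due to Illusie and Raynaud \cite[III.1]{IR}, who deduce it from the results of \cite{Illusie}. Katz suggested using it to reconstruct the de~Rham--Witt complex, and Hyodo and Kato \cite[\S 4]{HK} take it as a definition. Maps from de~Rham--Witt complexes to Bockstein complexes, obtained from a universal property, appear in \cite[\S 11]{BMS}, \cite{Molokov} and \cite{Wagner}. That restriction maps can be left out of the universal property was observed by Wagner \cite[3.11]{Wagner}, for the complex of Langer--Zink. The decomposition into an integral part and an acyclic fractional part is classical for polynomial rings \cite{Illusie, LZ}, and Mu\~noz-Bertrand \cite{MB} derives local versions for smooth algebras from that case. What we add is the use of the Cartier splitting, together with the spanning argument modulo $p$, in place of the computation for polynomial rings.
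\end{remark}

\subsection{Notation and Terminology}

We abbreviate $M/p^rM$ to $M/p^r$. An abelian group is \emph{pro-free} if it is $p$-torsion-free and $p$-adically complete; for graded groups this is meant degreewise. A map of pro-free groups which is bijective modulo $p$ is bijective. Hence a pro-free group is the $p$-adic completion of the free group on any lift of a basis of its reduction. A \emph{cdga} is a nonnegatively graded commutative differential graded ring in which odd elements square to zero. We write $\Omega^*_R$ for the de~Rham complex of $R$ over $\Z$; it is the cdga freely generated by $R$.

\subsection{Prerequisites}

Besides elementary algebra, the proofs of the three theorems use the following standard facts.

\begin{itemize}
\item[(P1)] \emph{The Cartier isomorphism} \cite[Theorem 7.2]{Katz}. If $R$ is smooth over $k$, there is a graded ring isomorphism $\Omega^*_R \to \HH^*(\Omega^*_R)$ with $a \mapsto a^p$ and $da \mapsto a^{p-1}da$ for $a \in R$.

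\item[(P2)] \emph{Lifts.} A smooth $k$-algebra $R$ has a \emph{lift} $(A,\varphi)$: a pro-free ring $A$ with $A/p = R$, and an endomorphism $\varphi$ reducing to the Frobenius. (Complete a smooth lift to $W(k)$ \cite[Tag 07M8]{Stacks} and use formal smoothness.) For any lift, $A/p^r$ is smooth over $W_r(k)$. Since $\Omega^1_{W_r(k)}=0$, its absolute and relative differential forms agree.

\item[(P3)] \emph{Witt vectors} \cite[0.1]{Illusie}. Over an $\F_p$-algebra one has $x = \sum V^i[x_i]$, $FV=VF=p$, $F[a]=[a]^p$ and $yV(x) = V(F(y)x)$. For any ring $A$, the ghost maps $w_r(x) = \sum_{i \le r} p^i x_i^{p^{r-i}}$ are ring homomorphisms $W(A) \to A$. If $A$ is $p$-torsion-free with a Frobenius lift $\varphi$, there is a unique ring homomorphism $s\colon A \to W(A)$ with $w_r s = \varphi^r$ for all $r$.

\item[(P4)] \emph{Popescu's theorem} \cite[Tag 07GB]{Stacks}. A regular Noetherian $\F_p$-algebra is a filtered colimit of smooth $\F_p$-algebras. This serves only to extend Theorem~\ref{thmC} from smooth to regular rings, as it does in \cite[Theorem 4.4.12]{BLM}.
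\end{itemize}

\section{The Cartier Splitting}\label{secsplit}

This section is linear algebra. We split a complex which satisfies the Cartier isomorphism, and read off its cohomology modulo $p^r$.

\subsection{Complexes of Cartier Type}

We use the language of \cite{BLM}.

\begin{definition}
A \emph{Dieudonn\'e complex} is a cochain complex $M$ of abelian groups with a graded additive endomorphism $F$ such that $dF = pFd$. It is \emph{of Cartier type} if it is $p$-torsion-free and $F$ induces a bijection $M/p \to \HH^*(M/p)$.
\end{definition}

\begin{lemma}\label{split}
Let $M$ be a pro-free Dieudonn\'e complex of Cartier type. There is a graded subgroup $C \subseteq M$ such that each element of $M$ is uniquely of the form $Fm + c + de$, with $m \in M$ and $c,e \in C$.
\end{lemma}

\begin{proof}
Write $M/p = Z \oplus \overline{C}$ as a graded $\F_p$-vector space, where $Z$ is the space of cocycles. Lift a homogeneous basis of $\overline{C}$ to $M$, and let $C$ be the degreewise completion of the free group on these lifts. The differential maps $\overline{C}$ isomorphically onto the coboundaries, and by hypothesis $F$ maps $M/p$ isomorphically onto a complement of the coboundaries in $Z$. So the map
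\[ M^q \oplus C^q \oplus C^{q-1} \to M^q, \qquad (m,c,e) \mapsto Fm+c+de \]
is bijective modulo $p$, and hence bijective.
\end{proof}

\subsection{Cohomology Modulo $p^r$}

Fix $M$ and $C$ as in Lemma~\ref{split}. If $dx \in p^rM$, we write $\cl{x}$ for the class of $x$ in $\HH^*(M/p^r)$.

\begin{construction}\label{formal}
The subcomplex $D = C \oplus dC$ is contractible, because $d\colon C \to dC$ is bijective. Define complexes
\[ N_r = M/p^r \oplus \bigoplus_{0<n<r} D/p^{r-n}, \qquad N = \varprojlim_r N_r = M \times \prod_{n>0} D. \]
We denote the element with components $m$ and $c_n + de_n$ by the formal expression
\begin{equation}\label{expr}
m + \sum_{n} (V^n c_n + dV^n e_n).
\end{equation}
Its differential is $dm + \sum_n dV^n c_n$.
\end{construction}

\begin{proposition}\label{theta}
There is a bijection $\theta\colon N_r \to \HH^*(M/p^r)$ sending \eqref{expr} to
\[ \cl{F^r m} + \sum_{0<n<r} \bigl( \cl{p^nF^{r-n}c_n} + \cl{F^{r-n}de_n} \bigr). \]
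\end{proposition}

\begin{proof}
By Lemma~\ref{split}, $F$ is injective and $M = FM \oplus D$. Iterating gives $M = F^rM \oplus \bigoplus_{0 \le i<r} F^iD$. Since $dF^i = p^iF^id$, this is an isomorphism of complexes
\[ (M,d) \simeq (M,p^rd) \oplus \bigoplus_{0 \le i<r} (D, p^id). \]
Modulo $p^r$, the first summand has cohomology $M/p^r$. The summand $(D,p^id)$ contributes the kernel $p^{r-i}C/p^rC \simeq C/p^i$ and the cokernel $(dC)/p^i$ of the map $p^id\colon C/p^r \to (dC)/p^r$. Both vanish for $i=0$. Now put $n = r-i$.
\end{proof}

\section{$V$-Systems}

In this section we recall the presentation of the de~Rham--Witt complex of an $\F_p$-algebra $R$. We draw two consequences from its relations, and then map it to a Bockstein complex.

\subsection{The Classical de~Rham--Witt Complex}

\begin{definition}
A \emph{$V$-system} over $R$ is a sequence of cdgas $(E_r)_{r \ge 0}$ with $E_0=0$, together with ring homomorphisms $\lambda\colon W_r(R) \to E^0_r$ and graded additive maps $V\colon E_r \to E_{r+1}$, such that
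\begin{itemize}
\item[(V1)] $V\lambda = \lambda V$;
\item[(V2)] $V(x\,dy) = Vx \cdot dVy$ for $x,y \in E_r$;
\item[(V3)] $V(x\,[a]^{p-1}d[a]) = Vx \cdot d[a]$ for $x \in E_r$ and $a \in R$.
\end{itemize}
Here and below we usually omit $\lambda$. A \emph{$V$-pro-complex} is a $V$-system with cdga maps $\Res\colon E_{r+1} \to E_r$ which commute with $V$ and are compatible with the restriction of Witt vectors.
\end{definition}

The axioms are equations, so both categories have initial objects, given by generators and relations. The initial $V$-pro-complex is the de~Rham--Witt pro-complex $(W_r\Omega^*_R)$ of \cite[I.1]{Illusie}, in the formulation of \cite[\S 4.4]{BLM}. Each $W_r\Omega^*_R$ commutes with filtered colimits in $R$, because $W_r(R)$ does. One sets $W\Omega^*_R = \varprojlim W_r\Omega^*_R$.

\begin{lemma}\label{initial}
The sequence $(W_r\Omega^*_R)$ is also the initial $V$-system. We have $W_r\Omega^0_R = W_r(R)$ and $W_1\Omega^*_R = \Omega^*_R$, and $W_r\Omega^*_R$ is generated as a cdga by $W_r(R)$. In particular, the restriction maps are surjective.
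\end{lemma}

\begin{proof}
A $V$-system $E$ has a shift $E'$, with $E'_r = E_{r-1}$ for $r \geq 1$ and structure maps $\lambda \circ \Res$. Restriction maps on $E$ are the same as a morphism $E \to E'$. So the initial $V$-system $U$ has unique restriction maps. For a $V$-pro-complex $E$, the morphism $U \to E$ respects restrictions, since there is only one morphism $U \to E'$. Thus $U_r = W_r\Omega^*_R$.

By (V1) and (V2), the sub-cdgas generated by the Witt vectors form a $V$-subsystem of $U$, which must be all of $U$. So $W_r(R) \to U^0_r$ and $\Omega^*_R \to U_1$ are surjective. They have left inverses, because $(W_r(R))_r$ placed in degree zero and $(0,\Omega^*_R,0,0,\dots)$ are $V$-systems.
\end{proof}

It follows that $W_r\Omega^*_R$ is generated as a ring by the elements
\begin{equation}\label{gens}
y, \qquad d[a], \qquad dVy' \qquad (y \in W_r(R),\ a \in R,\ y' \in W_{r-1}(R)).
\end{equation}

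\begin{lemma}\label{relations}
Let $r \ge 1$, and let $\pi\colon W_r\Omega^*_R \to \Omega^*_R$ be the iterated restriction.
\begin{enumerate}
\item The kernel of $\pi$ is $\im(V) + \im(dV)$.
\item Suppose that $R$ is smooth over $k$. If $\pi(z)$ is closed, then $Vz \in pW_{r+1}\Omega^*_R + \im(V^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (V2) and (V3), $\im(V)$ is stable under multiplication by $dVy'$ and $d[a]$. For Witt vectors $y$ and $x_i$, (V2) and (P3) give
\[ y\,V(x_0\,dx_1 \cdots dx_q) = y\,Vx_0\,dVx_1 \cdots dVx_q = V(F(y)x_0\,dx_1\cdots dx_q). \]
So $\im(V)$ is an ideal, and $I = \im(V)+\im(dV)$ is a differential ideal contained in $\ker(\pi)$. The cdga $W_r\Omega^*_R/I$ is generated by $W_r(R)/\im(V) = R$. It therefore receives a surjection from $\Omega^*_R$, whose composite with $\pi$ is the identity. Hence $I = \ker(\pi)$.

(2) By (P1) and (1), $z$ is a sum of elements of three kinds:
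\[ [a_0]^p \prod_{i=1}^q [a_i]^{p-1}d[a_i], \qquad dx, \qquad Vy. \]
Since $V([a_0]^p) = p[a_0]$ and $V(1)=p$, axioms (V3) and (V2) show that their images under $V$ are $p[a_0]\prod d[a_i]$, $p\,dVx$ and $V^2y$.
\end{proof}

\subsection{The Bockstein System}

\begin{construction}\label{bock}
Let $B$ be a $p$-torsion-free cdga, let $J$ be the ideal $\{b \in B^0 : b^p \in pB^0\}$, and let $f\colon R \to B^0/J$ be a ring homomorphism. The ring $H_r(B) = \HH^*(B/p^r)$ is a cdga for the Bockstein differential $\partial\cl{x} = \cl{p^{-r}dx}$. Define $V\colon H_r(B) \to H_{r+1}(B)$ and $\lambda\colon W_r(R) \to H_r(B)^0$ by
\[ V\cl{x} = \cl{px}, \qquad \lambda(a_0,\dots,a_{r-1}) = \Bigl\langle \sum_{i<r} p^i b_i^{p^{r-i}} \Bigr\rangle, \]
where $b_i \in B^0$ lifts $f(a_i)$. Each term of the sum is a cocycle modulo $p^r$. If $b \equiv b'$ modulo $J$, then $b^p \equiv b'^p$ modulo $p$, and so $b^{p^n} \equiv b'^{p^n}$ modulo $p^n$. Hence the ghost map $w_r\colon W(B^0) \to B^0/p^r$ factors through $W_r(B^0/J)$, which shows that $\lambda$ is a well-defined ring homomorphism.

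These data form a $V$-system. Axiom (V1) is clear from the formula for $\lambda$. Both sides of (V2) equal $\cl{px \cdot p^{-r}dy}$. If $b$ lifts $f(a)$, then $[a] = \cl{b^{p^r}}$ and $\partial[a] = \cl{b^{p^r-1}db}$ in $H_r(B)$, so both sides of (V3) equal $\cl{px\,b^{p^{r+1}-1}db}$. Lemma~\ref{initial} therefore provides a morphism of $V$-systems
\[ g\colon W_r\Omega^*_R \to H_r(B), \]
natural in $(R,B,f)$.
\end{construction}

\section{The Normal Form}\label{secnormal}

We now combine the two preceding sections to prove Theorem~\ref{intronormal}, and deduce Theorems~\ref{thmA} and~\ref{thmB}.

\subsection{The Affine Case}\label{affine}

Let $R$ be smooth over $k$, let $(A,\varphi)$ be a lift, and set $M = \varprojlim \Omega^*_{A/p^r}$. By (P2), $M$ is the exterior algebra of the finite projective $A$-module $M^1$, and $M/p^r = \Omega^*_{A/p^r}$. The map $\varphi^*$ vanishes on $M^1/p$, so we may define a ring endomorphism $F$ of $M$ by $F = p^{-q}\varphi^*$ on $M^q$. It satisfies $dF = pFd$ and
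\[ F(db) = b^{p-1}db + d\bigl( (\varphi(b)-b^p)/p \bigr) \qquad (b \in A). \]
By (P1), $M$ is thus a pro-free Dieudonn\'e complex of Cartier type. Choose $C$ as in Lemma~\ref{split}.

The composite of $s\colon A \to W(A)$ with $W(A) \to W_r(R)$ kills $p^r$, and so extends to a cdga map $\sigma\colon M/p^r \to W_r\Omega^*_R$. These maps are compatible with restriction and natural in $(A,\varphi)$, and for $r=1$ we get the identity of $\Omega^*_R$. Sending \eqref{expr} to $\sigma(m) + \sum (V^n\sigma(c_n) + dV^n\sigma(e_n))$ defines maps of complexes
\[ \Phi\colon N_r \to W_r\Omega^*_R, \]
again compatible with restriction. Finally, Construction~\ref{bock} applies to $B=M$ and the projection $R \to A/J$.

\begin{theorem}\label{normal}
Both of the maps $N_r \xrightarrow{\Phi} W_r\Omega^*_R \xrightarrow{g} H_r(M)$ are bijective.
\end{theorem}

\begin{proof}
We have $g\sigma(m) = \cl{F^rm}$ in $H_r(M)$. Indeed, both sides are cdga maps out of $\Omega^*_{A/p^r}$, and they agree in degree zero because $w_rs = \varphi^r$. As $g$ commutes with $V$ and with the differentials, we obtain
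\[ g(V^n\sigma(c)) = \cl{p^nF^{r-n}c}, \qquad g(dV^n\sigma(e)) = \cl{F^{r-n}de}. \]
So $g\Phi$ is the bijection $\theta$ of Proposition~\ref{theta}, and it remains to show that $\Phi$ is surjective.

Since $p^r$ kills $W_r\Omega^*_R$, it is enough to show that the subcomplex $P = \im(\Phi) + pW_r\Omega^*_R$ is everything. Let $0<n<r$ and $x \in W_{r-n}\Omega^*_R$. Every form in $\Omega^*_R$ is the sum of an element of $C/p$ and a closed form, so $x = \sigma(c) + z$ with $c \in C$ and $\pi(z)$ closed. By Lemma~\ref{relations}(2),
\[ V^nx = V^n\sigma(c) + V^{n-1}(Vz) \in P + \im(V^{n+1}). \]
As $\im(V^r)=0$ in $W_r\Omega^*_R$, descending induction on $n$ gives $\im(V) \subseteq P$. By Lemma~\ref{relations}(1), $P$ then contains $\ker(\pi)$. It also contains $\im(\sigma)$, which $\pi$ maps onto $\Omega^*_R$. Hence $P = W_r\Omega^*_R$.
\end{proof}

\begin{corollary}\label{homotopy}
The maps $\sigma\colon M \to W\Omega^*_R$ and $\pi\colon W\Omega^*_R/p \to \Omega^*_R$ are homotopy equivalences of complexes of abelian groups.
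\end{corollary}

\begin{proof}
In the limit, $\Phi$ identifies $\sigma$ with the inclusion of the first factor in $M \times \prod D$. The other factor is contractible. For the second map, note that $M/p \to W\Omega^*_R/p \to \Omega^*_R$ is the identity.
\end{proof}

\subsection{The Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

By definition, $W_r\Omega^*_X$ is the sheaf associated with $U \mapsto W_r\Omega^*_{\mathcal{O}(U)}$, and $W\Omega^*_X = \varprojlim W_r\Omega^*_X$.

\begin{lemma}\label{sheaf}
For every affine open $\Spec(R) \subseteq X$, the complex of sections of $W\Omega^*_X$ over $\Spec(R)$ is $W\Omega^*_R$.
\end{lemma}

\begin{proof}
Choose a lift $(A,\varphi)$, and let $b \in A$ lift $a \in R$. The completion of $A[1/b]$ inherits $\varphi$ and is a lift of $R[1/a]$. Its de~Rham complex modulo $p^r$ is obtained from $M/p^r$ by inverting the cocycle $b^{p^r}$, which represents $g([a])$. Since $g$ is natural and bijective, $W_r\Omega^*_{R[1/a]}$ is obtained from $W_r\Omega^*_R$ by inverting $[a]$. On principal open sets our presheaf is therefore, in each degree, a quasi-coherent sheaf on $\Spec(W_r(R))$, a scheme with the same underlying space as $\Spec(R)$. Its global sections are $W_r\Omega^*_R$. Now take the limit over $r$.
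\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
In the setting of Theorem~\ref{thmB}, $\varphi$ is the identity on the underlying space, so each affine open $\Spf(A) \subseteq \mathfrak{X}$ gives a lift $(A,\varphi)$. By naturality, the maps $\sigma$ define a map of complexes of sheaves $\Omega^*_{\mathfrak{X}/W(k)} \to W\Omega^*_X$. Both theorems now follow from Corollary~\ref{homotopy} and Lemma~\ref{sheaf} by passing to stalks.
\end{proof}

\section{Comparison with the Saturated Complex}\label{secsat}

Here we prove Theorem~\ref{thmC}. The normal form shows that $W\Omega^*_R$ is strict, and a second use of Construction~\ref{bock} gives the universal property.

\subsection{Strict Dieudonn\'e Algebras}

\begin{definition}[\cite{BLM}]\label{strict}
A Dieudonn\'e complex $B$ is \emph{saturated} if it is $p$-torsion-free and $F$ is injective with image $\{x : dx \in pB\}$. In that case put $V = F^{-1}p$ and $\Fil^r = V^rB + dV^rB$. A saturated complex is \emph{strict} if $B \to \varprojlim B/\Fil^r$ is bijective. A \emph{strict Dieudonn\'e algebra} is a cdga with a ring endomorphism $F$ which makes it a strict Dieudonn\'e complex and satisfies $Fb \equiv b^p \pmod p$ on $B^0$. Morphisms are cdga maps commuting with $F$.
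\end{definition}

In a saturated complex, cancelling $F$ and $p$ gives $FV=VF=p$, $FdV=d$ and $Vd = p\,dV$. The map $V$ is injective, and morphisms commute with it. The next lemma is also found in \cite[Propositions 2.2.5 and 2.7.1]{BLM}.

\begin{lemma}\label{FrB}
Let $B$ be a strict Dieudonn\'e algebra. Then $F^rB = \{x : dx \in p^rB\}$, and $x \mapsto \cl{F^rx}$ induces cdga isomorphisms $B/\Fil^r \to H_r(B)$ which commute with $V$. Moreover, $J = VB^0$.
\end{lemma}

\begin{proof}
Suppose that $dx = p^ry$ with $r \ge 1$. Then $dy=0$, so $x = Fx'$ and $y = Fy'$. Cancelling $pF$ gives $dx' = p^{r-1}y'$, and by induction $x \in F^rB$. The other inclusion follows from $dF^r = p^rF^rd$. Thus $x \mapsto \cl{F^rx}$ is a surjective cdga map, and it commutes with $V$ since $F^{r+1}V = pF^r$. Its kernel is $\Fil^r$, because $F^r(\Fil^r) = p^rB + dB$. For $r=1$ and degree zero, the map is $b \mapsto \cl{b^p}$, whose kernel is $J$.
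\end{proof}

\subsection{Strictness of $W\Omega^*_R$}

\begin{proposition}\label{isstrict}
Let $R$ be a filtered colimit of smooth $k$-algebras. Then $W\Omega^*_R$ is a strict Dieudonn\'e algebra, for an operator $F$ which extends the Witt vector Frobenius and satisfies $FV=p$. Moreover, $W\Omega^*_R/\Fil^r = W_r\Omega^*_R$.
\end{proposition}

\begin{proof}
Suppose first that $R$ is smooth. Use $g$ to transport the ring homomorphism $H_{r+1}(M) \to H_r(M)$, $\cl{x} \mapsto \cl{x}$, to a map $F\colon W_{r+1}\Omega^*_R \to W_r\Omega^*_R$. The formulas of Construction~\ref{bock} give
\begin{gather*}
FV=VF=p, \qquad FdV = d, \qquad dF = pFd, \\
F[a] = [a]^p, \qquad Fd[a] = [a]^{p-1}d[a].
\end{gather*}
These identities determine $F$ on the generators \eqref{gens}. So $F$ extends the Witt vector Frobenius, commutes with $\Res$, and is functorial in $R$. We claim:
\begin{itemize}
\item[(i)] For $x \in W_{r+1}\Omega^*_R$, we have $px=0$ if and only if $\Res(x) = 0$. In that case $x \in V^r\Omega^*_R + dV^r\Omega^*_R$.
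\item[(ii)] If $x \in W_r\Omega^*_R$ and $dx \in pW_r\Omega^*_R$, then $x \in \im(F)$.
\end{itemize}
For (i), write $x$ in normal form. Both conditions say that $m \in p^rM$ and $c_n,e_n \in p^{r-n}C$ for $0<n \le r$, and the last assertion follows from $p^j = V^jF^j$. For (ii), we may assume $r \geq 1$. Write $g(x) = \cl{m}$. The hypothesis gives $p^{-r}dm = pu + dv$ for some $u,v \in M$. Then $m - p^rv$ also represents $g(x)$, and it is a cocycle modulo $p^{r+1}$.

The operator $F$, its identities, and assertions (i) and (ii) all pass to filtered colimits. It remains to take the limit over $r$, which is done as in \cite[\S\S 2.6 and 2.9]{BLM}. By (i), $W\Omega^*_R$ is $p$-torsion-free, so $F$ is injective on it. Suppose that $x = (x_r)$ and that $dx$ is divisible by $p$. By (ii), $x_r = Fy_{r+1}$ for some $y_{r+1}$. The difference $\Res(y_{r+2}) - y_{r+1}$ is killed by $F$, hence by $p$, hence by $\Res$. So $y = (\Res(y_{r+1}))_r$ lies in $W\Omega^*_R$, and $Fy=x$. Thus $W\Omega^*_R$ is saturated.

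The surjection $W\Omega^*_R \to W_r\Omega^*_R$ kills $\Fil^r$. If $x$ is in its kernel, repeated use of (i) gives $u_n, v_n \in W\Omega^*_R$ with
\[ x = \sum_{n \ge r} (V^nu_n + dV^nv_n) = V^r\Bigl(\sum_{n \ge r} V^{n-r}u_n\Bigr) + dV^r\Bigl(\sum_{n \ge r} V^{n-r}v_n\Bigr). \]
So the kernel is $\Fil^r$, and $W\Omega^*_R$ is strict. Finally, for $b = [a]+Vy \in W(R)$, both $Fb$ and $b^p$ are congruent to $[a]^p$ modulo $p$, since $(Vy)^2 = pV(y^2)$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thmC}}

By (P4), Proposition~\ref{isstrict} applies to $R$. Let $B$ be a strict Dieudonn\'e algebra and let $f\colon R \to B^0/VB^0$ be a ring homomorphism. Construction~\ref{bock} and Lemma~\ref{FrB} give cdga maps
\[ h_r\colon W_r\Omega^*_R \xrightarrow{g} H_r(B) \simeq B/\Fil^r \]
which commute with $V$. If $b$ lifts $f(a)$, then $t \in B^0$ represents $h_r([a])$ exactly when $F^rt \equiv b^{p^r} \pmod{p^r}$. In particular, $h_1 = f$ in degree zero.

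By Lemma~\ref{FrB} we can choose $t$ with $F^rt = b^{p^r}$. Then
\[ F^{r+1}t = (Fb)^{p^r} \equiv b^{p^{r+1}} \pmod{p^{r+1}}, \]
so $t$ represents both $h_r([a])$ and $h_{r+1}([a])$. Since the elements $V^n[a]$ generate the cdga $W_{r+1}\Omega^*_R$, the maps $h_r$ are compatible. Their limit $h\colon W\Omega^*_R \to B$ commutes with $V$. It commutes with $F$ because $VhF = ph = VFh$ and $V$ is injective.

Let $h'$ be any morphism which induces $f$. It commutes with $V$, and so induces cdga maps $W_r\Omega^*_R \to B/\Fil^r$. The element $b = h'([a])$ lifts $f(a)$ and satisfies $F^rb = b^{p^r}$, so it represents $h_r([a])$ for all $r$. Hence these maps agree with the $h_r$ on the generators $V^n[a]$, and $h'=h$. \qed

\section{Complements}\label{seccomp}

We close by applying the Cartier splitting to the two general theorems on Dieudonn\'e complexes stated in the introduction of \cite{BLM}.

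\subsection{The Completed Saturation}

The \emph{completed saturation} of a Dieudonn\'e complex $M$ is the universal strict Dieudonn\'e complex which receives a map from $M$. The following is an explicit form of \cite[Theorem 1.2.3]{BLM}.

\begin{theorem}\label{wsat}
Let $M$ be of Cartier type, and let $N$ be the complex attached by Construction~\ref{formal} to its $p$-adic completion $\widehat{M}$. Then $N$ is the completed saturation of $M$. In particular, the map from $M$ to its completed saturation is a homotopy equivalence modulo $p$, and is itself a homotopy equivalence if $M$ is pro-free.
\end{theorem}

\begin{proof}
If $B$ is strict, then $p^r$ kills $B/\Fil^r$, so maps $M \to B$ extend uniquely to $\widehat{M}$. We may therefore assume that $M = \widehat{M}$. For $x \in N$ as in \eqref{expr}, set
\[ Fx = (Fm + pc_1 + de_1) + \sum_{n>0} \bigl( V^n(pc_{n+1}) + dV^ne_{n+1} \bigr). \]
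Then $dF = pFd$. By Lemma~\ref{split}, $F$ is injective, and its image consists of those $x$ with $m \in FM \oplus pC \oplus dC$ and all $c_n \in pC$. These are exactly the $x$ with $dx \in pN$, so $N$ is saturated. Writing $m = Fm' + c_0 + de_0$, we find
\[ Vx = pm' + \sum_{n \ge 0} \bigl( V^{n+1}c_n + dV^{n+1}(pe_n) \bigr). \]
In particular, the symbols $V^nc$ and $dV^ne$ have their literal meaning. Let $K_r$ be the kernel of $N \to N_r$. The formula shows that $VK_r \subseteq K_{r+1}$, whence $\Fil^r \subseteq K_r$. Conversely, let $x \in K_r$. Its terms with $n<r$, including $m$, lie in $\Fil^r$ because $p^j = V^jF^j$, and the remaining terms add up to $V^r(\sum V^{n-r}c_n) + dV^r(\sum V^{n-r}e_n)$. So $\Fil^r = K_r$, and $N$ is strict.

Let $u\colon M \to B$ be a morphism with $B$ strict. An extension of $u$ to $N$ commutes with $V$ and preserves the filtrations, so it must be
\[ x \mapsto u(m) + \sum_{n>0} \bigl( V^nu(c_n) + dV^nu(e_n) \bigr). \]
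This series converges in the topology defined by the $\Fil^r$, for which $d$ and $F$ are continuous. The resulting map commutes with $d$, and with $F$ because $FV=p$ and $FdV=d$.
\end{proof}

In the situation of \S\ref{affine}, the formula $g\sigma(m) = \cl{F^rm}$ shows that $\sigma$ commutes with $F$, and its extension to $N$ is $\Phi$. So $W\Omega^*_R$ is the completed saturation of the de~Rham complex of any lift, which is the construction proposed in \cite[\S 1.2]{BLM}.

\subsection{Fixed Points of $L\eta_p$}

For a $p$-torsion-free complex $K$, let $\eta_pK$ be $\{x \in K : dx \in pK\}$ with differential $d/p$. Up to rescaling degree $q$ by $p^q$, this is the functor of Berthelot--Ogus \cite[\S 8]{BO}. It preserves quasi-isomorphisms, and so defines an endofunctor $L\eta_p$ of $D(\Z)$. A Dieudonn\'e structure on $K$ is the same as a chain map $F\colon K \to \eta_pK$. By a \emph{fixed point} we mean a derived $p$-complete object $K \in D(\Z)$ with an isomorphism $K \simeq L\eta_pK$.

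\begin{theorem}[{\cite[Theorem 7.3.4]{BLM}}]
The evident functor from strict Dieudonn\'e complexes to fixed points is an equivalence.
\end{theorem}

\begin{proof}
Completing a complex of free groups shows that the $p$-complete objects are those represented by pro-free complexes. Strict complexes are pro-free, and so is $\eta_pK$ when $K$ is. Morphisms in $D(\Z)$ between pro-free complexes $K$ and $L$ are homotopy classes of chain maps. Indeed, for a free resolution $P \to K$, the map of pro-free complexes $\Hom^*(K,L) \to \Hom^*(P,L)$ reduces modulo $p$ to the quasi-isomorphism $\Hom^*(K/p,L/p) \to \Hom^*(P/p,L/p)$, and so is a quasi-isomorphism.

For full faithfulness we follow \cite[Proposition 7.3.6]{BLM}. On chain maps between two strict complexes, put $Tu = F^{-1}uF$. We must show that each homotopy class fixed by $T$ contains exactly one map fixed by $T$. This holds if $1-T$ is bijective on nullhomotopic maps. Now
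\[ T^r(dh+hd) = d(V^rhF^r) + (V^rhF^r)d \]
takes values in $\Fil^r$, and $\sum_r V^rhF^r$ converges. So $\sum_r T^r$ is the required inverse.

For essential surjectivity, represent a fixed point by a pro-free complex $K$. Lift a complement of the cocycles of $K/p$ to $C$, as in the proof of Lemma~\ref{split}. The map $(c,e) \mapsto c+de$ is injective modulo $p$, so $C \oplus dC$ is a contractible subcomplex and a direct summand in each degree. After dividing by it, we may assume that $dK \subseteq pK$. Then $M = \eta_pK$ is the graded group $K$ with differential $d/p$, and the given isomorphism is represented by a quasi-isomorphism $F\colon K \to M$. Viewed as an endomorphism of the common graded group, $F$ makes both $K$ and $M$ into Dieudonn\'e complexes, and $F\colon K \to M$ is a morphism between them. It induces a bijection
\[ M/p = \HH^*(K/p) \to \HH^*(M/p), \]
so $M$ is of Cartier type. By Theorem~\ref{wsat}, the composite $K \to M \to N$ is a quasi-isomorphism of Dieudonn\'e complexes with strict target.
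\end{proof}

\end{document}
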